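\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\newcommand{\auth}[1]{{\normalfont\scshape #1}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\sss}{\mathcal S}
\newcommand{\vv}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[A Supersonic Test Plane]{A Supersonic Test Plane and the Lifespan of
Weak Solutions of the Three-Dimensional Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sideris's lifespan bound for bounded weak solutions of
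the three-dimensional isentropic Euler equations whose disturbance stays inside
the sound cone. The equations are tested against the squared distance to a plane
that moves faster than sound and overtakes the front. Young's inequality then
gives the bound, for all adiabatic exponents at once and under a weaker condition
on the data. We also deduce the accompanying theorems on finite propagation and
super-classical penetration from a single lemma.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper concerns the length of time for which an outgoing disturbance of a gas
at rest can remain behind the sound front. The density $\rho>0$ and the velocity
$u\in\rr^3$ obey
\begin{equation}
\label{CEE}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=0,
\end{aligned}
\qquad p(\rho)=\frac{\rho^\gamma}{\gamma},\quad\gamma>1.
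\end{equation}
The background state is $(\rho,u)=(1,0)$, where the sound speed is one.

For classical solutions, a disturbance that starts in the unit ball is confined
to the cone $|x|\le1+t$. \auth{Sideris} \cite{Sideris-1985} used this fact,
together with weighted averages of the density over half-spaces, to prove that
compressed outgoing data of any size break down in finite time. For data of
amplitude $\eps$, lifespan bounds of the form $\exp(C/\eps)$ were obtained with
exponential test functions by \auth{Jin} and \auth{Zhou} \cite{Jin-Zhou} when
$\gamma=2$, and by \auth{Lai} and \auth{Schiavone} \cite{Lai-Schiavone} for every
$\gamma>1$. The breakdown of small irrotational flows is described much more
precisely by the geometric theory of \auth{Christodoulou} \cite{Christodoulou};
see \auth{Klainerman}, \auth{Wang}, \auth{Yang}, and \auth{Yu} \cite{KWYY} for a
recent result with no sign condition on the data.

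\auth{Sideris} \cite{Sideris-2026} has now proved an explicit lifespan bound for
bounded weak solutions that are confined to the cone within a moving half-space.
He also showed that an entropy-admissible solution which outlives the bound must
leave the cone, and must do so with a jump. His proof of the lifespan bound
recovers d'Alembert's formula for the half-space averages from the weak
formulation, converts it into a nonlinear integral inequality by Jensen's
inequality, and iterates that inequality in the manner of \auth{John}
\cite{John}, with separate estimates for $\gamma\le2$ and $\gamma>2$.

We prove the lifespan bound, Theorem~\ref{thm1} below, without any of these
steps. We add the equations for mass and for one component of momentum, and we
test the sum against $\half(\omega\cdot x-s(t))_+^2$. The plane
$\omega\cdot x=s(t)$ starts behind the front and moves with speed
$1+\lambda(t)>1$. Once it has overtaken the front it sees no disturbance, so the
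initial moment of the data must equal the accumulated flux. Whatever the values
of $\rho$ and $u$, the flux density is at most a constant times $\lambda^2$. The
part of the ball $|x|<1+t$ ahead of the plane has volume $O(1+t)$. If the plane
has until time $t_*$ to catch up, we may take $\lambda$ of size
$1/((1+t)\log(1+t_*))$, and the accumulated flux is then at most
$C/\log(1+t_*)$. A positive initial moment therefore limits $t_*$.

The half-spaces and the quadratic weight come from
\cite{Sideris-1985,Sideris-2026}. Eliminating the unknown from a weak formulation
by Young's inequality is the test function method of \auth{Mitidieri} and
\auth{Pohozaev} \cite{Mitidieri-Pohozaev}, which \auth{Pohozaev} \cite{Pohozaev}
applied to one-dimensional gas dynamics. The convex conjugate of the nonlinear
part of the pressure also plays a role in \cite{Lai-Schiavone}. Our contribution
is the use of the overtaking plane, which reduces the theorem to one identity and
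one pointwise inequality.

Theorem~\ref{thm2}, Corollary~\ref{cor1}, and Theorem~\ref{thm3} are the
remaining main results of \cite{Sideris-2026}. They rest on the relative entropy
method of \auth{Dafermos} \cite{Dafermos} and \auth{DiPerna} \cite{DiPerna}, whose
localized form for \eqref{CEE} is treated by \auth{Wiedemann} \cite{Wiedemann}.
Here we keep the idea of \cite{Sideris-2026}, which is to bound the relative
energy flux and test with a distance function. We shorten the argument by proving
one lemma, valid for unbounded regions and any starting time, of which all three
results are special cases or quick consequences. No result of the papers cited
above is used in the proofs.

\section{Notation and Definitions}

For $0<T<\infty$ let $S_T=[0,T)\times\rr^3$. A \emph{test function} is a
Lipschitz function with compact support in $S_T$; it need not vanish at $t=0$.

\begin{definition}
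Let $(\rho,u)\in L^\infty(S_T)$ and $(\rho_0,u_0)\in L^\infty(\rr^3)$, with
$\rho,\rho_0>0$ a.e. We call $(\rho,u)$ a \emph{weak solution} on $S_T$ with data
$(\rho_0,u_0)$ if, for all scalar and vector test functions $\varphi$ and $\psi$,
\begin{gather}
\label{mass}
\iint_{S_T}(\rho\,\partial_t\varphi+\rho u\cdot\nabla\varphi)\,dxdt
+\int_{\rr^3}\rho_0\varphi(0,\cdot)\,dx=0,\\
\label{momentum}
\begin{multlined}
\iint_{S_T}\bigl(\rho u\cdot\partial_t\psi
+\rho\langle u\otimes u,\nabla\psi\rangle+p(\rho)\nabla\cdot\psi\bigr)\,dxdt\\
+\int_{\rr^3}\rho_0u_0\cdot\psi(0,\cdot)\,dx=0.
\end{multlined}
\end{gather}
It is \emph{entropy-admissible} if, with $E=\half\rho|u|^2+p(\rho)/(\gamma-1)$,
\begin{equation}
\label{energy}
\iint_{S_T}\bigl(E\,\partial_t\varphi+(E+p(\rho))u\cdot\nabla\varphi\bigr)\,dxdt
+\int_{\rr^3}E_0\,\varphi(0,\cdot)\,dx\ge0
\end{equation}
for all test functions $\varphi\ge0$. A subscript $0$ on a function of $(\rho,u)$
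indicates that it is evaluated on the data.
\end{definition}

The \emph{disturbance} is $(\rho-1,u)$, and $\sss$ is its essential support in
$S_T$. Thus a relatively open subset of $S_T$ misses $\sss$ exactly when the
disturbance vanishes a.e.\ on it. For measurable $D\subset S_T$ we write
\[
N(D)=\|\rho^{-1}(\rho-1)\|_{L^\infty(D)}+\|u\|_{L^\infty(D)}.
\]
We say that $\sigma\in(0,T)$ is a \emph{Lebesgue time}, with value
$(\rho_\sigma,u_\sigma)\in L^\infty(\rr^3)$, if the average of
$\|(\rho,u)(t,\cdot)-(\rho_\sigma,u_\sigma)\|_{L^1(A)}$ over $|t-\sigma|<\eps$
tends to zero with $\eps$ for every compact $A\subset\rr^3$.

Throughout, $\omega\in\rr^3$ is a fixed unit vector, $0\le k_0<1$, and
\[
a=1-k_0\in(0,1].
\]
The outgoing moment of the data is
\begin{equation}
\label{wdef}
w_0(k)=\half\int_{\{|x|\le1\}}(\rho_0-1+\rho_0\,\omega\cdot u_0)
(\omega\cdot x-k)_+^2\,dx,\qquad k_0\le k\le 1.
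\end{equation}

\section{Main Results}

\begin{theorem}[Lifespan inside the sound cone]
\label{thm1}
There is a constant $\Gamma>0$, depending only on $\gamma$, with the following
property. Let $(\rho,u)$ be a weak solution on $S_T$ such that
\begin{equation}
\label{confined}
\sss\cap\{\omega\cdot x\ge k_0+t\}\subset\{|x|\le1+t\},
\end{equation}
and suppose that $w_0(k_0)>0$. Then
\begin{equation}
\label{T1}
T\le T_1:=\max\left\{\frac a2,\ \exp\left[\frac{\Gamma a^5}{w_0(k_0)}\right]-1\right\}.
\end{equation}
In particular, if $w_0$ is positive and decreasing on $[k_0,1)$, then
$T\le T_1\le T_0(k_0)$, where
\begin{multline}
\label{T0}
T_0(k_0)=\inf_{k_0<k<1}\exp\left[\frac{\Gamma\,(1-k_0)^6}{(k-k_0)w_0(k)}
\left(1+\frac{3w_0(k)}{(1-k)^4}\right)^{(2-\gamma)_+}\right]\\
-\frac{1+k_0}2.
\end{multline}
\end{theorem}

\begin{remark}
The assertion $T\le T_0(k_0)$ is Theorem~1 of \cite{Sideris-2026}. The bound
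\eqref{T1} requires the sign of only one number, and it has no additional factor
when $\gamma<2$. As in \cite{Sideris-2026}, the statement leaves the value of
$\Gamma$ open. The two proofs produce different values, and we have not
optimized ours.
\end{remark}

In the next three results, $(\rho,u)$ is an entropy-admissible weak solution on
$S_T$ with $\rho^{-1}\in L^\infty(S_T)$, the number $m>0$ satisfies
$N(S_T)\le m$, and
\[
c_0=1+\gamma m.
\]
The constant called $C(\gamma)$ in \cite{Sideris-2026} is thus taken to be
$\gamma$.

\begin{theorem}[Local uniqueness of the background state]
\label{thm2}
Let $\vv\subset\rr^3$ be nonempty, closed, and bounded. For $0<\alpha\le1$ set
\[
\vv_\alpha=S_T\cap\supp\bigl(\dist(x,\rr^3\setminus\vv)-t/\alpha\bigr)_+,
\qquad F(\alpha)=N(\vv_\alpha).
\]
Then $F$ is bounded, nondecreasing, and left-continuous. Suppose that
$(\rho_0,u_0)=(1,0)$ a.e.\ on $\vv$, and put $F(0)=0$. Then:
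\begin{enumerate}
\item[(i)] $\alpha(\vv):=\sup\{0\le\alpha\le1:F(\alpha)=0\}\ge1/c_0$.
\item[(ii)] If $\alpha(\vv)<1$, then $F(\alpha)\ge F(\alpha(\vv)^+)>0$ for
$\alpha(\vv)<\alpha\le1$.
\item[(iii)] If $(\rho,u)$ has a continuous representative on some $\vv_\alpha$,
then the disturbance vanishes a.e.\ on that set.
\end{enumerate}
\end{theorem}

\begin{corollary}[Finite propagation speed]
\label{cor1}
If $(\rho_0,u_0)=(1,0)$ for a.e.\ $|x|>R$, then $|x|\le R+c_0t$ on $\sss$. If
$\sigma$ is a Lebesgue time and $(\rho_\sigma,u_\sigma)=(1,0)$ for a.e.\ $|x|>R$,
then $|x|\le R+c_0(t-\sigma)$ on $\sss\cap\{t>\sigma\}$.
\end{corollary}

\begin{theorem}[Penetration beyond the cone]
\label{thm3}
Suppose that $(\rho_0,u_0)=(1,0)$ for a.e.\ $|x|>1$, that $w_0(k_0)>0$, and that
$T>T_1$. Let
\[
\mathcal E_{t'}=\{(t,x)\in S_{t'}:|x|>1+t\},\qquad
\mathcal T=\{0<t'<T:\sss\cap\mathcal E_{t'}\ne\emptyset\}.
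\]
Then $\mathcal T\ne\emptyset$, the time $\tau=\inf\mathcal T$ lies in $[0,T_1]$,
and $|x|\le1+t$ on $\sss\cap\{t<\tau\}$. For each $\tau'\in(\tau,T)$ the following
hold.
\begin{enumerate}
\item[(i)] Every point of $\sss\cap\{\tau<t<\tau'\}$ satisfies
$|x|\le1+\tau+c_0(t-\tau)$.
\item[(ii)] Some point of $\sss\cap\{\tau<t<\tau'\}$ satisfies $|x|>1+t$.
\item[(iii)] There are a unit vector $\nu$ and a speed $c_1\in(1,c_0]$ such that,
with
\[
\mathcal H^c=\{(t,x):\tau<t<\tau',\ \nu\cdot x\ge1+\tau+c(t-\tau)\},
\]
the nonincreasing function
\[
g(c)=\|\rho-1\|_{L^\infty(\mathcal H^c)}+\|u\|_{L^\infty(\mathcal H^c)},
\qquad c\ge1,
\]
satisfies $g(c_1^-)>g(c_1^+)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $w_0$ is positive and decreasing on $[k_0,1)$ and $T>T_0(k_0)$, then $T>T_1$
and $\tau\le T_1\le T_0(k_0)$. This gives Theorem~3 of \cite{Sideris-2026}.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}

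\subsection*{The test plane}
We may assume that $T>a/2$. Fix $t_*\in[a/2,T)$ and put $L=\log(1+t_*)$. Then
$L\ge\log(1+a/2)\ge a/3$. Define
\[
s(t)=k_0+t+\frac aL\log(1+t),\qquad
\lambda(t)=s'(t)-1=\frac a{L(1+t)}\in(0,3],
\]
and $z(t,x)=(\omega\cdot x-s(t))_+$. The function $s(t)-t$ is strictly
increasing. It equals $k_0$ at $t=0$ and $1$ at $t=t_*$.

Let $\chi:\rr\to[0,1]$ be Lipschitz, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$
on $[1,\infty)$, and set
\[
\varphi=\half z^2\,\chi\left(\frac{|x|-1-t}{\eps}\right),\qquad 0<\eps<s(T)-T-1.
\]
On the support of $\varphi$ we have $s(t)\le\omega\cdot x\le|x|\le1+t+\eps$. This
keeps $t$ away from $T$, so $\varphi$ is a test function.

Write $j=\rho\,\omega\cdot u$. Add \eqref{mass} to \eqref{momentum} with
$\psi=\varphi\omega$, and subtract the same identity for the constant solution
$(1,0)$:
\begin{multline*}
\iint_{S_T}\bigl[(\rho-1+j)\partial_t\varphi+(\rho+j)\,u\cdot\nabla\varphi
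+(p(\rho)-p(1))\,\omega\cdot\nabla\varphi\bigr]dxdt\\
+\int_{\rr^3}(\rho_0-1+j_0)\varphi(0,\cdot)\,dx=0.
\end{multline*}
Since $\varphi$ is supported in $\{\omega\cdot x\ge k_0+t\}$, hypothesis
\eqref{confined} shows that the bracket vanishes for a.e.\ $(t,x)$ with
$|x|>1+t$. For $|x|<1+t$ we have $\partial_t\varphi=-(1+\lambda)z$ and
$\nabla\varphi=z\omega$, so the bracket equals $-zB$, where
\[
B=(1+\lambda)(\rho-1)+\lambda j-\frac{j^2}\rho-\frac{\rho^\gamma-1}\gamma.
\]
Moreover $z=0$ inside the cone once $t\ge t_*$. As $\eps\to0$, the initial term
tends to $w_0(k_0)$ by dominated convergence. Hence
\begin{equation}
\label{identity}
w_0(k_0)=\int_0^{t_*}\int_{\{|x|<1+t\}}zB\,dxdt.
\end{equation}

\subsection*{The pointwise bound}
Let $q=\gamma/(\gamma-1)$. Using $\lambda j-j^2/\rho\le\lambda^2\rho/4$ and then
Young's inequality, we find
\[
B\le\Bigl(1+\frac\lambda2\Bigr)^2\rho-\frac{\rho^\gamma}\gamma-\frac1q-\lambda
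\le\frac1q\Bigl(1+\frac\lambda2\Bigr)^{2q}-\frac1q-\lambda=:h(\lambda).
\]
Since $h(0)=h'(0)=0$ and $0<\lambda\le3$, Taylor's theorem gives
\begin{equation}
\label{pointwise}
B\le K\lambda^2,\qquad K=\half\max_{[0,3]}h'',
\end{equation}
where $K>0$ depends only on $\gamma$.

\subsection*{Conclusion}
For $t<t_*$, the cap $\{|x|<1+t,\ \omega\cdot x>s(t)\}$ has height at most $a$.
Its section by a plane $\omega\cdot x=y$ has area
$\pi(1+t+y)(1+t-y)\le2\pi(1+t)a$. Therefore
\[
\int_{\{|x|<1+t\}}z\,dx\le\pi a^3(1+t),
\]
and \eqref{identity}, \eqref{pointwise} yield
\[
w_0(k_0)\le\pi Ka^3\int_0^{t_*}\frac{a^2}{L^2(1+t)}\,dt
=\frac{\pi Ka^5}{\log(1+t_*)}.
\]
Letting $t_*\uparrow T$ proves \eqref{T1} with $\Gamma=\pi K$.

Finally, suppose that $w_0$ is positive and decreasing. For $k_0<k<1$ we have
$0<(k-k_0)w_0(k)\le a\,w_0(k_0)$, and the last factor in the exponent of
\eqref{T0} is at least one. Since $(1+k_0)/2=1-a/2$, it follows that
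\[
T_0(k_0)\ge\exp\left[\frac{\Gamma a^5}{w_0(k_0)}\right]-1+\frac a2\ge T_1.
\]
\qed

\section{Proof of Theorem~\ref{thm2}}

\subsection*{Relative energy}
Define
\begin{gather*}
\Pi(\rho)=\frac{p(\rho)-p(1)-(\rho-1)}{\gamma-1},\\
\X=\half\rho|u|^2+\Pi(\rho),\qquad
\Y=\bigl(\half\rho|u|^2+\gamma\Pi(\rho)+\rho-1\bigr)u.
\end{gather*}
Since $\Pi(1)=\Pi'(1)=0$ and $\Pi''=\rho^{\gamma-2}$, we have $\X>0$ unless
$(\rho,u)=(1,0)$. Also $\X=E-\rho/(\gamma-1)+1/\gamma$ and
$\Y=(E+p(\rho)-\rho/(\gamma-1))u$. Writing
$\mathcal L\varphi=\X\partial_t\varphi+\Y\cdot\nabla\varphi$, we therefore obtain
from \eqref{mass} and \eqref{energy} that
\begin{equation}
\label{relative}
\iint_{S_T}\mathcal L\varphi\,dxdt+\int_{\rr^3}\X_0\,\varphi(0,\cdot)\,dx\ge0
\end{equation}
for every test function $\varphi\ge0$.

\begin{lemma}
\label{flux}
For all $\rho>0$ and $u\in\rr^3$,
\[
|\Y|\le\bigl(1+\gamma\rho^{-1}|\rho-1|+\gamma|u|\bigr)\X.
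\]
\end{lemma}

\begin{proof}
We have $|\Y|\le\gamma|u|\X+\half\rho|u|^2+(\rho-1)^2/(2\rho)$. It is thus enough
to bound the last term by $(1+\gamma\rho^{-1}|\rho-1|)\Pi$. By Taylor's formula,
\[
\Pi=(\rho-1)^2I,\qquad I=\int_0^1(1-\theta)\,b^{\gamma-2}\,d\theta,\qquad
b=1+\theta(\rho-1),
\]
so we need $1/I\le2(\rho+\gamma|\rho-1|)$. If $\rho\ge1$, then
$b^{\gamma-2}\ge1/b\ge1/\rho$, and $1/I\le2\rho$. If $\rho=1-\eta<1$, then
$1\ge b\ge(1-\theta)^\eta$ by Bernoulli's inequality. Hence
$b^{\gamma-2}\ge b^{\gamma-1}\ge(1-\theta)^{(\gamma-1)\eta}$, and
$1/I\le2+(\gamma-1)\eta\le2(\rho+\gamma\eta)$.
\end{proof}

\subsection*{The critical speed}

\begin{lemma}
\label{critical}
Let $0\le\tau<\tau'\le T$, and let $r:\rr^3\to\rr$ be $1$-Lipschitz. Suppose that
$(\rho_0,u_0)=(1,0)$ a.e.\ on $\{r>0\}$ and that $(\rho,u)=(1,0)$ a.e.\ on
$(0,\tau)\times\{r>0\}$. For $c\ge1$ let
\[
D_c=\{(t,x):\tau<t<\tau',\ r(x)>c(t-\tau)\}.
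\]
Then there is $c_1\in[1,c_0]$ such that
\[
N(D_c)=0\quad\text{for }c\ge c_1,\qquad
N(D_c)\ge\frac{c_1-1}\gamma\quad\text{for }1\le c<c_1.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{gap}
1+\gamma N(D_c)\le c\quad\Longrightarrow\quad N(D_c)=0.
\end{equation}
Assume the inequality on the left. For $t_*<\tau'$ and $0<\eps<1/c_0$, put
\[
d=\bigl(r(x)-c(t-\tau)_+\bigr)_+,\qquad\beta=(t_*-t-\eps|x|)_+.
\]
Then $\mathcal Ld\le0$ a.e.\ on $S_{\tau'}$. Indeed, the derivatives of $d$ vanish
a.e.\ where $d=0$; both $\X$ and $\Y$ vanish a.e.\ where $d>0$ and $t<\tau$; and
on $D_c$, Lemma~\ref{flux} gives $\mathcal Ld\le-c\X+|\Y|\le0$. The same lemma
gives $\mathcal L\beta\le-(1-\eps c_0)\X$ a.e.\ where $\beta>0$. Now $d\beta$ is a
nonnegative test function and $\X_0\,d(0,\cdot)=0$ a.e., so by \eqref{relative},
\[
0\le\iint_{S_T}(\beta\,\mathcal Ld+d\,\mathcal L\beta)\,dxdt
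\le-(1-\eps c_0)\iint_{\{\beta>0\}}d\,\X\,dxdt.
\]
Letting $\eps\to0$ and $t_*\uparrow\tau'$, we see that $\X=0$ a.e.\ on $D_c$. This
proves \eqref{gap}.

Let $c_1=\inf\{c\ge1:N(D_c)=0\}$. By \eqref{gap}, $c_1\le c_0$. The sets $D_c$
decrease with $c$, and $D_c=\bigcup_{c'>c}D_{c'}$, so $N(D_c)=0$ for all
$c\ge c_1$. If $1\le c<c'<c_1$, then \eqref{gap} forces
$N(D_c)\ge N(D_{c'})>(c'-1)/\gamma$. Now let $c'\uparrow c_1$.
\end{proof}

\subsection*{Conclusion}
Take $r=\dist(\cdot,\rr^3\setminus\vv)$, $\tau=0$, and $\tau'=T$. The set
$\vv_\alpha$ contains $D_{1/\alpha}$, and their difference lies in the null set
$\{t=0\}\cup\{t=\alpha r(x)\}$. Thus $F(\alpha)=N(D_{1/\alpha})$. This function is
bounded and nondecreasing, and it is left-continuous because
$D_c=\bigcup_{c'>c}D_{c'}$. Lemma~\ref{critical} gives (i) and (ii), with
$\alpha(\vv)=1/c_1$.

For (iii), suppose that $F(\alpha)>0$. Choose $\tau'<T$ so close to $T$ that
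$N(D_{1/\alpha})$ is still positive. Lemma~\ref{critical}, applied with this
$\tau'$, gives $c_1>1/\alpha\ge1$. The continuous representative equals $(1,0)$ on
the open set $D_{c_1}$ and is uniformly continuous on the compact set
$\vv_\alpha\cap\{t\le\tau'\}$. If $1/\alpha\le c<c_1$ and $(t,x)\in D_c$, then
$(ct/c_1,x)\in D_{c_1}$, and these points are at most $T(1-c/c_1)$ apart. Hence
$N(D_c)\to0$ as $c\uparrow c_1$, contrary to the lemma. \qed

\section{Proof of Corollary~\ref{cor1}}

The first statement is Lemma~\ref{critical} with $r=|x|-R$, $\tau=0$, $\tau'=T$,
and $c=c_0$. For the second, multiply the test functions in
\eqref{mass}--\eqref{energy} by $\min\{1,(t-\sigma)_+/\eps\}$ and let $\eps\to0$.
Since $\rho$, $\rho u$, and $E$ are Lipschitz functions of $(\rho,u)$ on bounded
sets, the terms containing the derivative of this factor converge to initial
terms with data $(\rho_\sigma,u_\sigma)$. The solution is therefore
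entropy-admissible on $[\sigma,T)\times\rr^3$ with these data, and the first
statement applies. \qed

\section{Proof of Theorem~\ref{thm3}}

\subsection*{The transition time}
If $t'\in(0,T)\setminus\mathcal T$, then the restriction of the solution to
$S_{t'}$ satisfies \eqref{confined}, so $t'\le T_1$ by Theorem~\ref{thm1}. Hence
$(T_1,T)\subset\mathcal T$ and $\tau\le T_1$. The sets $\mathcal E_{t'}$ increase
with $t'$. It follows that $(\tau,T)\subset\mathcal T$ and that $|x|\le1+t$ on
$\sss\cap\{t<\tau\}$.

Fix $\tau'\in(\tau,T)$. By what was just shown and the assumption on the data,
Lemma~\ref{critical} applies to every $1$-Lipschitz function $r$ with
$\{r>0\}\subset\{|x|>1+\tau\}$. The choice $r=|x|-1-\tau$ and $c=c_0$ gives (i).
Since $\tau'\in\mathcal T$, the disturbance is nonzero on a subset of
$\mathcal E_{\tau'}$ of positive measure. It vanishes a.e.\ on
$\mathcal E_{\tau'}\cap\{t\le\tau\}$, so there is a point $(t_0,x_0)\in\sss$ with
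$\tau<t_0<\tau'$ and $|x_0|>1+t_0$. This is (ii).

\subsection*{The jump}
Let $\nu=x_0/|x_0|$ and apply Lemma~\ref{critical} with $r=\nu\cdot x-1-\tau$. Then
$D_c$ and $\mathcal H^c$ differ by a null set. The open set $D_1$ contains
$(t_0,x_0)$, so $N(D_1)>0$, and therefore $1<c_1\le c_0$. For $c\ge c_1$ we have
$g(c)=0$. For $1\le c<c_1$, with $M=\max\{1,\|\rho^{-1}\|_{L^\infty(S_T)}\}$, we
have
\[
g(c)\ge\frac{N(D_c)}M\ge\frac{c_1-1}{\gamma M}>0.
\]
This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{Christodoulou}
D.~Christodoulou, \emph{The formation of shocks in 3-dimensional fluids},
EMS Monographs in Mathematics, European Mathematical Society, Z\"urich, 2007.

\bibitem{Dafermos}
C.~M. Dafermos, \emph{The second law of thermodynamics and stability},
Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{DiPerna}
R.~J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws},
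Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

\bibitem{Jin-Zhou}
Z.~Jin and Y.~Zhou, \emph{Formation of finite-time singularities for nonlinear
elastodynamics with small initial disturbances}, arXiv:1904.01796.

\bibitem{John}
F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space
dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{KWYY}
S.~Klainerman, Q.~Wang, S.~Yang, and P.~Yu, \emph{Inevitable shock formation for
3-D compressible Euler flows}, arXiv:2608.09843.

\bibitem{Lai-Schiavone}
N.-A. Lai and N.~M. Schiavone, \emph{Lifespan estimates for the compressible Euler
equations with damping via Orlicz spaces techniques}, arXiv:2211.11377.

\bibitem{Mitidieri-Pohozaev}
E.~Mitidieri and S.~I. Pohozaev, \emph{A priori estimates and blow-up of solutions
to nonlinear partial differential equations and inequalities},
Proc. Steklov Inst. Math. \textbf{234} (2001).

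\bibitem{Pohozaev}
S.~I. Pohozaev, \emph{On a priori estimates and gradient catastrophes of smooth
solutions to hyperbolic systems of conservation laws},
Trudy Mat. Inst. Steklova \textbf{243} (2003), 257--288.

\bibitem{Sideris-1985}
T.~C. Sideris, \emph{Formation of singularities in three-dimensional compressible
fluids}, Comm. Math. Phys. \textbf{101} (1985), 475--485.

\bibitem{Sideris-2026}
T.~C. Sideris, \emph{Lifespan bounds and super-classical propagation for weak
solutions of the three-dimensional compressible Euler equations},
arXiv:2607.20290.

\bibitem{Wiedemann}
E.~Wiedemann, \emph{Localised relative energy and finite speed of propagation for
compressible flows}, arXiv:1712.05612.

\end{thebibliography}

\end{document}
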